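# Simply generated non-crossing partitions with arbitrary weights: classification of the scaling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kortchemski and Marzouk proved that simply generated non-crossing partitions converge to the $\alpha$-stable lamination when the weights are critical and attracted to a stable law of index $\alpha\in(1,2]$. We prove that this condition is also necessary and that, for arbitrary weights, the only other possible limit is the unit circle. In contrast, we show that the union of the convex hulls of the blocks converges for every weight sequence, and we identify the limit. This answers a question of Kortchemski and Marzouk. Our method also gives the converse of the Aldous–Duquesne theorem on size-conditioned trees.

## 1. Introduction

Fix weights $w(k)\ge0$ with $w(0)=1$ and $w(k)>0$ for some $k\ge2$. Nothing else is assumed. The weight of a non-crossing partition of $[n]$ is the product of $w(|B|)$ over its blocks $B$. Let $Z_n$ be the total weight, with $Z_0=1$, and sample $P_n$ proportionally to its weight. All limits are along the integers $n$ with $Z_n>0$.

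Place $j\in[n]$ at $e^{-2\pi ij/n}$. Let $P_n^\bullet$ be the union of the convex hulls of the blocks, and identify $P_n$ with the union of the boundaries of these hulls. Compact subsets of the closed disk $\overline{\mathbb D}$ carry the Hausdorff distance $d_H$. Put
$$\phi(t)=\sum_{k\ge0}w(k)t^k,\qquad \xi=\sup\Big\{t\ge0:\sum_{k\ge2}(k-1)w(k)t^k\le1\Big\},\qquad \mu(k)=\frac{w(k)\xi^k}{\phi(\xi)}.$$
The probability measure $\mu$ has mean at most $1$. Call $w$ *critical* if the mean is $1$, that is, if $\sum_{k\ge2}(k-1)w(k)\xi^k=1$.

Say that $w$ has *type* $\alpha\in(1,2]$ if it is critical and $\sum_{k\le x}k^2\mu(k)$ is regularly varying with index $2-\alpha$. The latter is the classical criterion for $\mu$ to be attracted to an $\alpha$-stable law [9, XVII.5].

### Previous results

Let $\mathbf L_2$ be Aldous's Brownian triangulation [3], and let $\mathbf L_\alpha$, $1<\alpha<2$, be Kortchemski's stable laminations [11]. Uniform non-crossing partitions converge to $\mathbf L_2$ [6]; see also [5]. The best result for general weights is the theorem of Kortchemski and Marzouk [12, §4]:

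> If $w$ has type $\alpha$, then $P_n\to\mathbf L_\alpha$ in law.

Later work gives sufficient conditions for convergence in related models, such as minimal factorizations [17] and trees with prescribed degrees [4]. I know of no earlier necessary condition. For conditioned trees, Kortchemski and Richier [13] describe as folklore the statement that the contour function has no non-trivial scaling limit outside the critical stable class. They treat offspring laws of Cauchy type.

In [12, §5] it is noted that the blocks fill the disk when $\alpha<2$. It is asked there whether $P_n^\bullet$ converges when $\mu$ is critical with finite variance. Let $\mathbf L_2^{p}$ be $\mathbf L_2$ with each triangle filled independently with probability $p$. Thévenin [17] obtained this object as a limit of a different model, weighted minimal factorizations, with $p=\sigma^2/(\sigma^2+1)$.

### New results

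Write $\mathbf L_1=\mathbb S^1$. Define formal power series $m_j$ and numbers $q_n$ by
$$m_j(z)=\sum_{n\ge0}\frac{(n+j)!}{n!}Z_nz^n,\qquad q_n=\frac{[z^n]\big(3m_2^2/m_1-12\,m_1^4/m_0^4\big)}{[z^n]\,m_3}.$$

**Theorem 1 (classification).** For arbitrary weights:

1. $P_n$ converges in law if and only if $q_n$ converges. If $q_n\to q$, the limit is $\mathbf L_\alpha$ with $\alpha=\frac{3-q}{3-2q}\in[1,2]$.
2. For $\alpha\in(1,2]$, $P_n\to\mathbf L_\alpha$ in law if and only if $w$ has type $\alpha$.
3. If $w$ is not critical, then $P_n\to\mathbb S^1$ in probability along a subsequence.

**Theorem 2 (the filled partition always converges).**

1. If $w$ is critical and $\mu$ has variance $\sigma^2<\infty$, then
$$(P_n,P_n^\bullet)\to(\mathbf L_2,\mathbf L_2^p)\ \text{ in law},\qquad p=1-\frac{2\mu(0)}{\sigma^2}.$$
The largest block area converges in law to the largest area of a filled triangle.
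2. For all other weights, $P_n^\bullet\to\overline{\mathbb D}$ in probability.

For example, $p=1/2$ for uniform partitions, $p=1-2/k$ for $k$-equal partitions, and $p=(k^2+1)/(k+1)^2$ for $k$-divisible partitions.

Let $\mathcal T_n$ be the plane tree with $n+1$ vertices sampled proportionally to $\prod_vw(k_v)$, where $k_v$ is the outdegree of $v$. This covers all non-degenerate size-conditioned Bienaymé–Galton–Watson trees.

**Theorem 3 (converse of the Aldous–Duquesne theorem).** The following are equivalent.

- (a) $w$ has type $\alpha$ for some $\alpha\in(1,2]$.
- (b) For some $a_n>0$, the contour function of $\mathcal T_n$, parametrized by $[0,1]$ and divided by $a_n$, converges in law in $C[0,1]$ to a process that is not a.s. zero.
- (c) For some $a_n>0$, the tree $\mathcal T_n$, with the uniform measure and distances divided by $a_n$, converges in law in the rooted Gromov–Prokhorov topology to a space whose measure is not a.s. a Dirac mass.

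The main idea is to study the probability that four random points are separated two against two. If it converges, so do its Abel means. These satisfy an exact differential identity, which forces regular variation. For convergence to the circle we obtain only the criterion $q_n\to0$, not a condition on the tail of $w$.

**Remark.** Convergence along the whole sequence is essential in Theorem 1. The law of $P_n$ depends only on $w(1),\dots,w(n)$. Any finite list of weights extends to a sequence of type $\alpha$: continue it by $cs^{-k}k^{-1-\alpha}$, with $s$ small and $c$ chosen so that $\sum_{k\ge2}(k-1)w(k)s^k=1$. A diagonal construction thus gives one weight sequence having every $\mathbf L_\alpha$, $1<\alpha\le2$, as a subsequential limit.

## 2. Preliminaries

List the vertices of a plane tree as $u_0,\dots,u_n$ in depth-first order. Its Łukasiewicz path is $W_i=\sum_{j<i}(k_{u_j}-1)$. We use the following published results.

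**(F1)** Put $i,j\in[n]$ in the same block when $u_i,u_j$ are siblings. This is a weight-preserving bijection from plane trees with $n+1$ vertices to non-crossing partitions of $[n]$ [7], [12, §2]. We use it to couple $\mathcal T_n$ and $P_n$.

**(F2)** For arbitrary weights and fixed $k$, the number $N_k$ of vertices of $\mathcal T_n$ with outdegree $k$ satisfies $N_k/n\to\mu(k)$ in probability [10, Theorem 7.11].

**(F3)** If $w$ has type $\alpha$, then statement (b) of Theorem 3 holds. If $\alpha=2$, there are $\gamma_n\to\infty$ such that $W_{\lfloor n\cdot\rfloor}/\gamma_n$ converges in law, for the uniform topology, to the Brownian excursion $\mathbf e$ [2, 8]. As in [12, §4.2], this is understood along $Z_n>0$ when $\mu$ is periodic.

**(F4)** If $w$ has type $\alpha$, then $P_n\to\mathbf L_\alpha$ in law [12, §4]. For $\alpha=2$ the hypothesis is written slightly more narrowly in [12]. Lemma 8 below, with (F3), covers all weights of type $2$.

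The generating function $T=zm_0$ of weighted trees satisfies $T=z\phi(T)$ and $T'=m_1$. Hence
$$A:=\frac1{1-z\phi'(T)}=\frac{m_1}{m_0}.\tag{1}$$
Trees with a marked vertex at height $\ell$ have generating function $T\cdot(z\phi'(T))^\ell$.

Replacing $w(k)$ by $w(k)s^k$ does not change $P_n$ or $q_n$. **When $\xi>0$ we therefore assume $\xi=1$.** In this case put
$$K(t)=\phi(t)/t,\qquad h(t)=-1/K'(t),\qquad z_c=1/\phi(1).$$
On $(0,1)$ we have $K'<0$ and $K''\ge2$. If $w$ is critical, then $K'(1)=0$. Otherwise $K'(1)<0$ and $\phi(t)=\infty$ for $t>1$. In both cases $K$ is minimal at $1$.

Since $T(z)$ is the least solution of $t=z\phi(t)$ in $[0,\infty]$, the series $T$ has radius of convergence $z_c$. Moreover $t=T(z)$ increases to $1$ as $z\uparrow z_c$, and $K(t)=1/z$. Apply the operator $z^2\frac{d}{dz}=h\frac d{dt}$ repeatedly to $zm_0=t$, using $h'=K''h^2$. This gives
$$z^2m_1=h,\qquad z^3m_2=K''h^3,\qquad z^4m_3=K'''h^4+3K''^2h^5.\tag{2}$$

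## 3. A continuous statistic

A *chord system* is a nonempty compact family of chords, possibly reduced to points, no two of which meet in the open disk. Chord systems form a compact space for the Hausdorff topology on pairs of endpoints. Taking the union is a continuous map from this space onto a compact space $\mathcal L$ of subsets of $\overline{\mathbb D}$. Each $P_n$ belongs to $\mathcal L$.

For a chord system $\mathcal C$, let $Q(\mathcal C)$ be the probability that some chord of $\mathcal C$ separates four independent uniform points of $\mathbb S^1$ two against two. Different systems can have the same union, since a region may be foliated by chords. The next lemma deals with this.

**Lemma 4.** $Q(\mathcal C)$ depends only on the union $L$ of $\mathcal C$, and is a continuous function of $L\in\mathcal L$. It vanishes if and only if $L\subset\mathbb S^1$.

*Proof.* Parametrize four points by $0<x_1<\dots<x_4<1$. They cut out open arcs $I_1,\dots,I_4$, with $I_1=(x_1,x_2)$. Let $E(\mathcal C)$ be the set of $x$ for which a chord of $\mathcal C$ joins $I_1$ to $I_3$, or $I_2$ to $I_4$. Define $\bar E(\mathcal C)$ in the same way with closed arcs.

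If a chord joins $\bar I_1$ to $\bar I_3$, it joins the open arcs after any displacement of $x$ in the direction $(-1,1,-1,1)$. So each line in this direction contains at most one $x$ at which these closed arcs are joined but the open arcs are not. The same holds for $I_2,I_4$. By Fubini, $\bar E(\mathcal C)\setminus E(\mathcal C)$ is null. The condition $x\in E(\mathcal C)$ is open in $\mathcal C$, and the condition $x\in\bar E(\mathcal C)$ is closed. By Fatou's lemma, $Q$ is continuous on chord systems.

Let $\mathcal C,\mathcal C'$ have the same union. We claim that $E(\mathcal C')\subset\bar E(\mathcal C)$. Suppose, say, that $[a,b]\in\mathcal C'\setminus\mathcal C$ joins $I_1$ to $I_3$. Each interior point $y$ of $[a,b]$ lies on a unique chord of $\mathcal C$, which crosses $[a,b]$. By uniqueness and compactness, this chord depends continuously on $y$.

Parametrize each of the two arcs from $a$ to $b$ by $[0,3]$, with the marked points at $1$ and $2$. The endpoints of these chords form a curve in $[0,3]^2$. Its closure is connected and consists of chords $(r,s)$ of $\mathcal C$. A limit as $y\to a$ has $\min(r,s)=0$, and a limit as $y\to b$ has $\max(r,s)=3$. So some chord of $\mathcal C$ has $r+s=3$. It joins $\bar I_2$ to $\bar I_4$ if $1\le r\le2$, and $\bar I_1$ to $\bar I_3$ otherwise. This proves the claim.

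By symmetry $Q(\mathcal C)=Q(\mathcal C')$. A continuous surjection between compact metric spaces is a quotient map, so $Q$ is continuous on $\mathcal L$. Finally, a chord with distinct endpoints separates the four points two against two with positive probability. ∎

## 4. Counting marked configurations

A *$j$-configuration* is a cyclic arrangement of $j$ labelled marks and some unlabelled points, with a non-crossing partition of the points. Cutting at the first mark shows that $j$-configurations have generating function $m_{j-1}$.

The law of $P_n$ is invariant under rotation of $[n]$. So a weighted random $j$-configuration with $n$ points is within total variation distance $O(1/n)$ of the one formed by $P_n$ and $j$ independent uniform points of $\mathbb S^1$.

A block of size $k$ cuts the circle into $k$ open arcs, its *sectors*. For $j\in\{3,4\}$, call a configuration *white* if every block has a sector containing at least $j-1$ marks. Call a $4$-configuration *split* if some sector contains exactly two marks.

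**Lemma 5.** White $j$-configurations have generating function $(j-1)!\,A^j$. Split configurations have generating function $S=3m_2^2/m_1-12A^4$. In particular $q_n\in[0,1]$ and
$$q_n=\mathbb E\,Q(P_n)+O(1/n).\tag{3}$$

*Proof.* An *atom* is a linear arrangement with one mark that either consists of the mark alone, or begins and ends with points of the same block. Let $J$ be the generating function of atoms. A linear arrangement with one mark is uniquely an atom between two unmarked partitions. Thus $m_1=m_0^2J$, that is, $m_0J=A$.

In a white configuration, associate with each block the closed arc complementary to its sector with at least $j-1$ marks. If two blocks each lie in this sector of the other, their arcs are disjoint. Otherwise their arcs are nested. Each maximal arc contains at most one mark. So the configuration is uniquely a cyclic sequence of $j$ atoms separated by $j$ unmarked partitions, and every such sequence is white. This gives $(j-1)!\,A^j$.

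A $4$-configuration is not split exactly when it is white or some block has the marks in four different sectors. Such a block is unique, and these latter configurations have generating function
$$\sum_{k\ge4}w(k)z^k(k-1)(k-2)(k-3)\,m_1^4m_0^{k-4}=(zm_1)^4\big(K'''(t)+6t^{-4}\big).$$
Since $zA=h/t$, we obtain $z^4(m_3-S)=(K'''+12t^{-4})h^4$. By (2),
$$z^4S=3K''^2h^5-12h^4/t^4,$$
which is the stated formula. This computation assumed $\xi>0$. Each coefficient involves only finitely many weights, so the formula holds in general. ∎

We need a similar count for trees. Let $U_1,U_2,U_3$ be independent uniform vertices of $\mathcal T_n$. Let $\Lambda_n$ be the number of edges lying on exactly two of the three paths from the root to these vertices. Put $\tilde q_n=\mathbb P(\Lambda_n>0)$ and $T_j=(z\frac d{dz})^jT$.

On the event $\Lambda_n>0$, one child subtree of the last common ancestor of the three marks contains exactly two of them. The third mark is that ancestor or lies in another child subtree. These marked trees therefore have generating function
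$$\tilde S=3A\,\big(z\phi'(T)+z\phi''(T)T_1\big)\,T_2=3\,\frac{zA'}A\,T_2=3\Big(\frac{T_2}{T_1}-\frac{T_1}T\Big)T_2.\tag{4}$$

## 5. Proof of Theorem 1

**Proposition 6.** Let $(x_n)$ be either $(q_n)$ or $(\tilde q_n)$.

1. If $w$ is not critical, then $\liminf x_n=0$.
2. If $x_n\to q>0$, then $w$ has type $\alpha=(3-q)/(3-2q)$.

*Proof.* **Step 1: part 1 when $\xi=0$, or when $\xi=1$ and $m_3(z_c)<\infty$.**

If $\xi=0$, put $c_n=n^3Z_n$. Then $c_n^{1/n}$ is unbounded, because $Z_n\ge w(n)$ and $\phi$ has radius of convergence zero. In the other case put $c_n=\eta n^3Z_nz_c^n$, with $\eta>0$ so small that all $c_n<1$. Then $\limsup c_n^{1/n}=1$.

In both cases the supremum of $c_n^{1/n}$ is not attained. So infinitely many $n$ satisfy $c_n>0$ and $c_j^{1/j}\le c_n^{1/n}$ for all $1\le j\le n$. For these $n$ we have $c_jc_{n-j}\le c_n$, and hence
$$\frac{Z_jZ_{n-j}}{Z_n}\le\frac{Cn^3}{j^3(n-j)^3}\qquad(0<j<n).$$
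The left side is the probability that a given cyclic interval of $j$ points is a union of blocks. Fix $\varepsilon\in(0,1/2)$. By a union bound, with probability $1-O_\varepsilon(1/n)$ no cyclic interval of length in $[\varepsilon n,(1-\varepsilon)n]$ is a union of blocks. Work on this event.

The points in any sector form a union of blocks. So every chord of $P_n$ cuts off at most a fraction $\varepsilon+1/n$ of the circle, and $Q(P_n)=O(\varepsilon+1/n)$.

The strict descendants of any vertex of $\mathcal T_n$ also form an interval that is a union of blocks. Let $v$ be the deepest vertex with more than $(1-\varepsilon)n$ strict descendants. Each child of $v$ has fewer than $\varepsilon n$. With probability $1-O(\varepsilon+1/n)$, the three marks lie in different child subtrees of $v$, and then $\Lambda_n=0$.

Thus $x_n\to0$ along the chosen subsequence.

**Step 2: a differential identity.** From now on $\xi=1$ and $m_3(z_c)=\infty$. This includes all critical weights, for which $h\to\infty$ and so $m_1(z_c)=\infty$.

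Let $\bar x(z)$ be $S/m_3$ or $\tilde S/T_3$, according to the choice of $(x_n)$. This is a weighted average of the $x_n$, and the weights escape to infinity as $z\uparrow z_c$. Therefore
$$\liminf x_n\le\liminf_{z\uparrow z_c}\bar x\le\limsup_{z\uparrow z_c}\bar x\le\limsup x_n.\tag{5}$$
With $t=T(z)$ and $u=1-t$, define
$$\kappa=\frac{3m_2^2}{m_1m_3},\qquad f(u)=-K'(1-u),\qquad\theta(u)=\frac{f(u)}{f'(u)}=\frac1{hK''}.$$
By (2), $3/\kappa=3+K'''/(hK''^2)$. Direct differentiation gives $\theta'=1+K'''/(hK''^2)$. Hence
$$\theta'(u)=\frac3\kappa-2,\qquad(\log f)'=\frac1\theta.\tag{6}$$
Lemma 5, (2) and (4) give
$$\frac S{m_3}=\kappa\Big(1-\frac{4\theta}{t^4K''}\Big),\qquad\frac{\tilde S}{T_3}=\frac{3T_2^2}{T_1T_3}\Big(1-\frac{T_1^2}{TT_2}\Big),\qquad\frac{m_1^2}{m_0m_2}=\frac\theta t.\tag{7}$$
Since $T_j\le zm_j\le j!\,T_j$, we have $\bar x\le6\kappa$ for both choices.

**Step 3: the rest of part 1.** Suppose that $w$ is not critical, so that $f(0+)>0$, and that $\liminf x_n>0$. By (5), $\kappa$ is bounded away from $0$ near $z_c$. Since $m_3\to\infty$ and $m_1\ge1$, this forces $m_2\to\infty$.

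As $h$ is bounded, (2) gives $K''\to\infty$, so $\theta(0+)=0$. By (6), $\theta(u)\le Cu$ near $0$. Then $\int_0du/\theta(u)=\infty$, so $f(0+)=0$. This is a contradiction.

**Step 4: part 2.** By part 1, $w$ is critical. So $f(0+)=0$, and $\theta(0+)=0$ because $K''\ge2$. For $j\ge1$, the series $T_j$ and $zm_j$ diverge at $z_c$ and have equivalent coefficients, so $T_j\sim zm_j$. By (7), $\bar x\sim\kappa$. By (5), $\kappa\to q$.

Integrating (6) gives $\theta(u)/u\to3/q-2$, that is,
$$\frac{uf'(u)}{f(u)}\longrightarrow\frac q{3-2q}=\alpha-1>0.$$
So $f$ is regularly varying at $0$ with index $\alpha-1$, and $f'$ is regularly varying with index $\alpha-2$. Moreover
$$\sum_kk(k-1)w(k)t^{k-2}=\phi''(t)=tK''+2K'\sim f'(u).$$
By Karamata's Tauberian theorem for power series [9, XIII.5], $\sum_{k\le x}k(k-1)\mu(k)$ is regularly varying with index $2-\alpha$. Adding $\sum_{k\le x}k\mu(k)$, which tends to $1$, preserves this property. So $w$ has type $\alpha$. ∎

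*Proof of Theorem 1.* Every subsequential limit of $P_n$ lies in $\mathcal L$ and contains $\mathbb S^1$. If $P_n\to L$ in law along a subsequence, then $q_n\to\mathbb E\,Q(L)$ along it, by Lemma 4 and (3). By compactness and Lemma 4, $P_n\to\mathbb S^1$ along any subsequence on which $q_n\to0$. With Proposition 6(1), this proves part 3.

If $q_n\to q>0$, then Proposition 6(2) and (F4) give $P_n\to\mathbf L_\alpha$. This completes part 1.

For $\alpha\in(1,2]$ we have $\mathbb E\,Q(\mathbf L_\alpha)>0$, since $\mathbf L_\alpha\ne\mathbb S^1$. Applying (F4) and Proposition 6(2) to any one weight sequence of type $\alpha$ yields
$$\mathbb E\,Q(\mathbf L_\alpha)=\frac{3(\alpha-1)}{2\alpha-1}.$$
Now if $P_n\to\mathbf L_\alpha$ for arbitrary weights, then $q_n$ tends to this number, so $w$ has type $\alpha$ by Proposition 6(2). The converse is (F4). ∎

## 6. Proof of Theorem 3

The implication (a)⇒(b) is (F3). Under (b), the trees converge to the measured real tree coded by the limiting function. This function is continuous and vanishes at $0$. So the measure is not a Dirac mass whenever the function is nonzero, and (c) holds.

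Assume (c). The rescaled distances between the root and $U_1,U_2,U_3$ converge jointly in law. Write $|x|$ for the distance to the root and $(x|y)=\frac12(|x|+|y|-d(x,y))$. Then
$$\Lambda_n=\max_{i<j}(U_i|U_j)-\min_{i<j}(U_i|U_j).$$
So $\Lambda_n/a_n\to\Lambda$ and $d(U_1,U_2)/a_n\to d_\infty$ in law, where $\Lambda$ and $d_\infty$ are the same functions of points sampled in the limit space. We will show that $\tilde q_n\to\mathbb P(\Lambda>0)>0$. Then (a) follows from Proposition 6(2).

**Step 1: criticality.** If $x\ne y$ are in the support of the limiting measure and $|x|\ge|y|$, then $(x|x)>(x|y)$. Sampling near $(x,x,y)$ shows that $\mathbb P(\Lambda>0)>0$. Hence $\liminf\tilde q_n>0$, and $w$ is critical by Proposition 6(1). Also $\beta:=\mathbb P(d_\infty>0)$ is positive.

**Step 2: $\beta=1$.** Sample a tree with two marks proportionally to its weight times $z^{\text{size}}$, and let $z\uparrow z_c$. The size tends to infinity in probability, so the marks are distinct with probability tending to one.

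Decompose at their last common ancestor. The distance $d$ between distinct marks is a sum of one or two independent geometric variables on $\{1,2,\dots\}$ with mean $A(z)$, and $A(z)\to\infty$. So $d/A(z)$ is asymptotically tight in $(0,\infty)$.

Let $d'$ be a conditionally independent copy of $d$ given the size. Tightness gives
$$\lim_{\varepsilon\to0}\limsup_{z\uparrow z_c}\mathbb P(d<\varepsilon d')=0.$$
On the other hand, conditionally on the size being $n+1$, this probability is at least $\beta(1-\beta)-o(1)$ for every fixed $\varepsilon>0$. Hence $\beta=1$.

**Step 3: short separating paths are rare.** Let $v$ be the last common ancestor of $U_1,U_2,U_3$, and let $v'$ be that of $U_1,U_2$. Condition on $v'$ lying strictly between $v$ and $U_1$, and on $d(v,U_1)=\ell$.

Permute the $\ell-1$ vertices strictly between $v$ and $U_1$, each together with its side subtrees and any mark they carry. This preserves the weight. So $\Lambda_n=d(v,v')$ is conditionally uniform on $\{1,\dots,\ell-1\}$.

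If $\Lambda_n>0$ and all pairs of marks are at distance at least $\delta a_n$, then some ordering of the marks is in this situation with $\ell-1\ge\delta a_n/2$. Therefore
$$\limsup_n\mathbb P(0<\Lambda_n\le\varepsilon a_n)\le\frac{12\varepsilon}\delta+3\,\mathbb P(d_\infty\le\delta).$$
Let $\varepsilon\to0$ and then $\delta\to0$. The right side tends to $0$ by Step 2. Hence $\tilde q_n\to\mathbb P(\Lambda>0)$. ∎

## 7. Proof of Theorem 2(2)

We prove a stronger, non-asymptotic statement.

**Proposition 7.** There is an absolute constant $C$ with the following property. Let $P$ be uniform among the non-crossing partitions of $[n]$ with prescribed block sizes, and suppose $D^2:=\sum_B(|B|-1)^2>0$. Then for $0<\varepsilon\le1$,
$$\mathbb P\big(d_H(P^\bullet,\overline{\mathbb D})>\varepsilon\big)\le\frac{Cn}{\varepsilon^3D^2}.$$

*Proof.* **Step 1: geometry.** Suppose the distance exceeds $\varepsilon$. Then some component $F$ of $\overline{\mathbb D}\setminus P^\bullet$ contains a disk of diameter $\varepsilon$. The component $F$ is convex, and its closure is the closed convex hull of $F\cap\mathbb S^1$.

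So $F\cap\mathbb S^1$ contains three points at mutual distances at least $\varepsilon/4$. Otherwise two balls of radius $\varepsilon/4$ would cover it, and $F$ would lie in a strip of width $\varepsilon/2$.

Every block lies in one of the three arcs between these points. Three uniform marks fall one in each arc with probability at least $(\varepsilon/8\pi)^3$, and they then form a white configuration. The law of $P$ is rotation invariant and $1/n\le n/D^2$. So it suffices to show that a random $3$-configuration with the prescribed block sizes is white with probability $O(n/D^2)$.

**Step 2: reduction to a height.** Let $H$ be the height of a uniform vertex in the tree of $P$. Trees with a marked vertex, counted with a factor $\binom{\text{height}+2}2$, have generating function $TA^3=zm_0A^3$. White $3$-configurations have generating function $2A^3$.

We have $2A^3\le2m_0A^3$ coefficientwise. This holds with the $w(k)$ as formal variables, and hence for prescribed block sizes. It gives
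$$\mathbb P(\text{white})\le\frac{\mathbb E[(H+1)(H+2)]}{n+2}.\tag{8}$$

**Step 3: the height.** Tail bounds of the kind we need are due to Marzouk [15] and to Addario-Berry, Brandenberger, Hamdan and Kerriou [1]. We include a short proof based on the sampling idea of [1].

Label the vertices, with prescribed outdegrees. By the cycle lemma, there are $r(m-1)!$ plane forests with $r$ trees on $m$ labelled vertices whose prescribed outdegrees sum to $m-r$. In particular there are $n!$ labelled trees.

Each vertex $v$ owns $k_v$ child slots. Order the $n$ slots uniformly at random. Let $E_\ell$ be the event that the first $\ell$ slots have distinct owners $v_1,\dots,v_\ell$. Put $\pi_\ell=\mathbb P(E_\ell)$, with $\pi_{n+1}=0$, and $r_\ell=1+\sum_{i\le\ell}(k_{v_i}-1)$.

A tree with a marked vertex at height $\ell$ consists of $\ell$ slots with distinct owners and a forest of $r_\ell$ trees on the remaining vertices. Hence
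$$\mathbb P(H=\ell)=\frac{\mathbb E[r_\ell;E_\ell]}{n+1}=\frac{\pi_\ell+(n-\ell)(\pi_\ell-\pi_{\ell+1})}{n+1}.$$
The second equality holds because $r_\ell-1$ of the $n-\ell$ remaining slots repeat an owner. Summing, $\mathbb P(H\ge\ell)=\frac{n+1-\ell}{n+1}\pi_\ell\le\pi_\ell$.

Now keep each slot independently with probability $s=\ell/(2n)$. With probability at least $1/2$, at most $\ell$ slots are kept. Put $y_B=s(|B|-1)\le sD$. Computing the probability that the kept slots have distinct owners gives
$$\frac{\pi_\ell}2\le\prod_B(1-s)^{|B|-1}(1+y_B)\le\exp\Big(-\sum_B\frac{y_B^2}{2(1+y_B)}\Big)\le\exp\Big(-\frac{(sD)^2}{2(1+sD)}\Big).$$
Here we used $y-\log(1+y)\ge y^2/(2+2y)$. Thus $\mathbb P(H\ge\ell)\le2e^{1/2-\ell D/(4n)}$. Since $D\le n$, we get $\mathbb E[(H+1)(H+2)]=O(n^2/D^2)$, and (8) finishes the proof. ∎

Given its block sizes, $P_n$ is uniform. So Theorem 2(2) follows once we show that $D^2/n\to\infty$ in probability. If $\mu$ has infinite variance, this is immediate from (F2). If $\mu$ has mean $\nu<1$, then (F2) and $\sum_kkN_k=n$ give, for every fixed $k_0\ge1$,
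$$\frac{D^2}n\ge(k_0-1)\sum_{k>k_0}\frac{kN_k}n\ge(k_0-1)(1-\nu)-o_{\mathbb P}(1).\qquad∎$$

## 8. Proof of Theorem 2(1)

Identify $s\in[0,1]$ with $e^{-2\pi is}$. The Brownian triangulation $L(\mathbf e)$ is the union of the chords joining $s\le t$ with $\mathbf e(s)=\mathbf e(t)=\min_{[s,t]}\mathbf e$. The following standard facts hold almost surely [3, 14, 16].

- The local minima of $\mathbf e$ in $(0,1)$ have distinct values.
- Each local minimum time $b$ defines a triangle $(a,b,c)$, where $a<b<c$ are the nearest times at level $\mathbf e(b)$. The times $a$ and $c$ are not local minima.
- These open triangles are exactly the components of $\overline{\mathbb D}\setminus L(\mathbf e)$.
- If $0<s<t<1$ are rational, or are independent uniform times, the minimum over $[s,t]$ is attained at a unique interior time $b$, and $a<s<b<t<c$. We call $(a,b,c)$ the *triangle of* $(s,t)$.

A *fork* of a tree is a triple $(v,i,j)$ with $1\le i<j\le k_v$. Its *base* is $v$. It is *black* if $j<k_v$ and *white* if $j=k_v$. Its *decoration* consists of $v$ and the subtrees of all children of $v$ other than the $i$th and $j$th, with those two slots left open.

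Two vertices are *incomparable* if neither is an ancestor of the other. They then determine a fork at their last common ancestor.

**Lemma 8.** Consider deterministic trees with $W_{\lfloor n\cdot\rfloor}/\gamma_n\to\mathbf e$ uniformly, where $\mathbf e$ has the properties above. Take two vertices whose indices, divided by $n$, tend to a pair $s<t$ with triangle $(a,b,c)$. For large $n$ they are incomparable, and the decoration of their fork has size $o(n)$. Moreover:

1. along those $n$ for which the fork is black, a block hull converges to the closed triangle;
2. along those $n$ for which it is white, $P_n^\bullet$ eventually avoids each compact subset of the open triangle.

In addition, $P_n\to L(\mathbf e)$.

*Proof.* If the first vertex were an ancestor of the second, the minimum of $W$ between them would be attained at the first. This fails for large $n$, since $\mathbf e(b)<\mathbf e(s)$.

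Let $(v,i,j)$ be the fork and $k=k_v$. Let $s_1<\dots<s_k$ be the indices of the children of $v$, and let $s_{k+1}$ be the first index after the subtree of $v$. Then $W_{s_{\ell+1}}=W_{s_\ell}-1$, and $W\ge W_{s_\ell}$ on $[s_\ell,s_{\ell+1})$.

The minimum of $W$ between the two vertices is $W_{s_j}$. Also $k=o(\gamma_n)$, since $\mathbf e$ is continuous. So $W_{s_\ell}/\gamma_n\to\mathbf e(b)$ uniformly in $\ell$, and $W/\gamma_n\ge\mathbf e(b)-o(1)$ on $[s_1,s_{k+1}]$. Since $a$ and $c$ are not local minima, all limit points of the $s_\ell/n$ lie in $\{a,b,c\}$. Comparing with $s$ and $t$, we find that, uniformly in $\ell$,
$$s_\ell/n\to a\quad(\ell\le i),\qquad s_\ell/n\to b\quad(i<\ell\le j),\qquad s_\ell/n\to c\quad(\ell>j).$$
So the decoration has size $o(n)$. If $j<k$, the hull of the block $\{s_1,\dots,s_k\}$ converges to the triangle, which proves (1).

If $j=k$, the integer intervals $[s_1,s_k]$ and $(s_k,s_{k+1})$ are unions of blocks, and so is the rest of $[n]$. Hence $P_n^\bullet$ avoids the triangle with vertices at positions $s_1-\frac12$, $s_k+\frac12$ and $s_{k+1}-\frac12$. This proves (2).

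Every triangle is the triangle of a rational pair. For either colour, $P_n$ eventually avoids compact subsets of the open triangle, and its chord joining $s_i$ to $s_{i+1}$ converges to the side $ab$. So each subsequential limit of $P_n$ lies in $L(\mathbf e)$ and contains $\mathbb S^1$ and all sides $ab$.

It remains to approximate a chord of $L(\mathbf e)$ joining $x<y$ by such sides. Take the triangles of rational pairs $(x',y')$ with $x'\in(x,y)$ fixed. If $\mathbf e>\mathbf e(x)$ on $(x,y)$, let $y'\uparrow y$. Otherwise neither $x$ nor $y$ is a local minimum, and we let $y'\downarrow y$. In both cases $a\to x$ and $b\to y$. ∎

Assume now that $w$ is critical with $\sigma^2<\infty$. We find the colours of the macroscopic forks by exchanging them with typical forks.

**Step 1: typical forks.** Let $\Sigma_n$ be a sum of $n$ independent variables with law $\mu$. The cycle lemma and the local limit theorem give, uniformly in $k$,
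$$\mathbb EN_k=(n+1)\mu(k)\frac{\mathbb P(\Sigma_n=n-k)}{\mathbb P(\Sigma_{n+1}=n)}\le Cn\mu(k).$$
So vertices of outdegree greater than $k_0$ carry at most $Cn\sum_{k>k_0}k^2\mu(k)$ forks in expectation. With (F2), this has two consequences:

- the total number of forks is $(\sigma^2/2+o_{\mathbb P}(1))n$;
- any random set of $o_{\mathbb P}(n)$ vertices carries $o_{\mathbb P}(n)$ forks.

The number of white forks is $\sum_v(k_v-1)_+=N_0-1$. Hence the proportion $p_n$ of black forks tends in probability to $p=1-2\mu(0)/\sigma^2$.

**Step 2: a good event.** Fix $m\ge2$. Given $\mathcal T_n$, sample independently $m$ uniform vertices (the marks) and $m-1$ uniform forks $F_1,\dots,F_{m-1}$. Let $G_1,\dots,G_{m-1}$ be the forks determined by consecutive marks in depth-first order. Let $\mathcal E$ be the event that:

- the marks are pairwise incomparable, and the $G_i$ have distinct bases;
- the full subtrees at the bases of the $F_i$ are pairwise disjoint, contain no mark, and meet no decoration of any $G_j$.

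The first condition holds with probability tending to one, by (F3), Lemma 8 and the distinctness of local minima. By Lemma 8, the decorations of the $G_j$ have size $o_{\mathbb P}(n)$.

Two uniform vertices are incomparable with probability tending to one. So for each $\varepsilon>0$, only $o_{\mathbb P}(n)$ vertices have more than $\varepsilon n$ descendants. By Step 1, the subtree at the base of each $F_i$ has size $o_{\mathbb P}(n)$. It therefore contains no mark, and so no base of a $G_j$, with probability tending to one. By Step 1 again, with probability tending to one the base of $F_i$ lies neither in a decoration of a $G_j$ nor in the subtree at another $F_j$.

Thus $\mathbb P(\mathcal E)\to1$. On $\mathcal E$, the $2m-2$ decorations are disjoint and contain no mark. Their total size is $o_{\mathbb P}(n)$.

**Step 3: the exchange.** On $\mathcal E$, exchange the decorations of $F_i$ and $G_i$ for every $i$, respecting the order of the two open slots. Off $\mathcal E$, do nothing.

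This map preserves $\mathcal E$ and is an involution. It also preserves the multiset of outdegrees, hence both the weight of the tree and its number of forks. So it preserves the joint law of the tree, the marks and the $F_i$.

Consider a vertex outside the decorations. The exchange moves its index by $o_{\mathbb P}(n)$, uniformly over such vertices. Its value of $W$ counts the children of its strict ancestors that lie to the right of its ancestral line. So this value changes by at most $2m\max_vk_v=o_{\mathbb P}(\gamma_n)$.

The old and new rescaled paths both converge in law to a continuous process. It follows that their uniform distance tends to $0$ in probability. The rescaled positions of the marks also change by $o_{\mathbb P}(1)$.

On $\mathcal E$, the new colour of $G_i$ is the old colour of $F_i$. Given the old tree and marks, the old colours of the $F_i$ are independent, each black with probability $p_n$. We conclude that the rescaled path, the rescaled marks and the colours of $G_1,\dots,G_{m-1}$ converge jointly in law to three independent objects: $\mathbf e$, a sample of $m$ uniform times, and $m-1$ independent colours, each black with probability $p$.

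**Step 4: conclusion.** Take an infinite sequence of marks, and apply Step 3 for every $m$. Record the colour of the fork of each pair of marks. Jointly with the path and the marks, this array converges in law to the array of colours of the corresponding triangles of $\mathbf L_2^p$.

By Skorokhod's representation theorem, assume that this convergence is almost sure. Every triangle is the triangle of some pair of sampled times, and the fork of that pair eventually has the colour of the triangle.

By Lemma 8, $P_n\to L(\mathbf e)$. Also, every subsequential limit of $P_n^\bullet$ contains $L(\mathbf e)$ and all black triangles, and avoids all open white triangles. Hence $P_n^\bullet\to\mathbf L_2^p$.

Finally, every black triangle is a limit of block hulls. Conversely, if a limit of block hulls has positive area, then its interior avoids $L(\mathbf e)$ and lies in $\mathbf L_2^p$. So it lies in a single closed black triangle. Area is continuous on compact convex sets, so the largest block area converges to the largest area of a black triangle. ∎
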